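\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.4cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\def\tm#1{\item[{\rm (#1)}]}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{corl}[prop]{Corollary}
\newtheorem*{prob}{Problem (Ryabov)}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title{Structure of Schur rings over arbitrary abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classification of abelian Schur groups relies on analogues of the Leung--Man theorem that were proved for one family of groups at a time. We obtain structure theorems valid for all finite abelian groups. Let $G$ have a cyclic subgroup of index~$k$. We prove that every Schur ring over $G$ whose character values lie in the $m$th cyclotomic field is built by tensor and generalized wreath products from rings of rank~$2$ and rings over groups of order dividing $mk^2$. This bound is sharp. We also describe the basic sets of all Schur rings over $G$, and show that for noncyclic $p$-groups the building blocks have basic sets of size bounded in terms of $k$ alone. Finally, among the groups with cyclic Sylow $2$- and $3$-subgroups, we determine those for which the Leung--Man theorem holds verbatim.
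\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group with identity~$e$. Consider a partition of $G$ that has $\{e\}$ as a class and is preserved by inversion. If the class sums span a subring of $\ZZ G$, then this subring is called an \emph{$S$-ring} (\emph{Schur ring}) over $G$, and the classes are its \emph{basic sets}. These rings were introduced by Schur~\cite{Schur} as a tool for permutation groups with a regular subgroup, see~\cite[Chapter~IV]{Wi}. P\"{o}schel~\cite{Po} asked for which groups every $S$-ring comes from such a permutation group. In the abelian case the answer was recently completed by Ryabov~\cite{Ry5,Ry6}.

The basis of this work is the theorem of Leung and Man~\cite{LM1,LM2}: a nontrivial $S$-ring over a cyclic group is cyclotomic, a nontrivial tensor product, or a nontrivial generalized wreath product. We say that a group has the \emph{Leung--Man property} if the same holds for the $S$-rings over it. Several families of abelian groups with a cyclic subgroup of small index have this property~\cite{EKP2,MP,Ry2,Ry5,Ry6}. Each family required a separate analysis, and the property fails in general~\cite{Ke,Wi}. The following question is raised in~\cite{Ry5,Ry6}.

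\begin{prob}
Which finite groups have the Leung--Man property?
\end{prob}

Our main goal is to find out what remains of the Leung--Man theorem over an arbitrary abelian group. Earlier results in this direction assume that a Sylow subgroup has prime order~\cite{EKP2,MS}, or that the $S$-ring is invariant under all units of a product of Galois rings~\cite{EP}. We make no assumption of this kind.

For an abelian group $G$, put $k(G)=|G|/\exp(G)$. This is the least index of a cyclic subgroup. An $S$-ring $\cA$ over $G$ is said to be \emph{$m$-rational} if each basic set is preserved by the maps $x\mapsto x^t$ with $t$ coprime to $|G|$ and $t\equiv 1 \pmod m$. Equivalently, the sums of the characters of $G$ over the basic sets lie in the $m$th cyclotomic field. We say that $\cA$ is \emph{reducible} if it is a nontrivial generalized wreath product or $\cA=\cA_V\otimes\cT_D$, where $\cT_D$ is the trivial $S$-ring (of rank~$2$) over a group $D\neq\{e\}$. Here $V=\{e\}$ is allowed.

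\begin{theo}\label{main1}
Let $G$ be a finite abelian group and $k=k(G)$. If $|G|$ does not divide $mk^2$, then every $m$-rational $S$-ring over $G$ is reducible. Consequently, every $m$-rational $S$-ring over any finite abelian group $G$ is obtained by tensor and generalized wreath products from trivial $S$-rings and $S$-rings over sections of $G$ of order dividing $mk^2$.
\end{theo}

The number $mk^2$ is best possible (Remark~\ref{sharp}). The case $k=m=1$ goes back to Muzychuk~\cite{Mu1}. The next theorem imposes no condition on the $S$-ring. For $k=1$, it gives the known description of basic sets over cyclic groups~\cite{Mu2,LM1}.

\begin{theo}\label{main2}
Let $X$ be a basic set of an $S$-ring $\cA$ over a finite abelian group $G$, $k=k(G)$, and $S=\langle X\rangle/\rad(X)$. Then $S$ is a direct product $S_0\times D_1\times\dots\times D_r$ of $\cA_S$-subgroups, $r\geq 0$, and the image of $X$ in $S$ is
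$$Y\times D_1^\#\times\dots\times D_r^\#,$$
where $Y$ is a basic set such that:
\begin{enumerate}
\tm{1} each element of $Y$ generates a subgroup of $S_0$ whose index divides $k^2$;
\tm{2} $Y$ is a union of at most $k^3$ orbits of a group of power automorphisms of $S_0$.
\end{enumerate}
\end{theo}

For $p$-groups, we bound all basic sets of the building blocks. The bound depends neither on $|G|$ nor on the character values.

\begin{theo}\label{main3}
Let $G$ be a noncyclic abelian $p$-group and $k=k(G)=p^b$. Then every $S$-ring over $G$ is reducible or has all basic sets of size at most $k^{48b}$.
\end{theo}

Theorem~\ref{main1} also yields a result on primitive $S$-rings. It covers the cyclic groups~\cite{Schur}, the groups with a nontrivial cyclic Sylow subgroup~\cite[Theorem~25.4]{Wi}, and the groups with a Sylow subgroup $C_{p^a}\times C_{p^b}$, $a\neq b$, studied by Kochend\"{o}rffer~\cite{Ko} and Bercov~\cite{Be}.

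\begin{corl}\label{prim}
If an abelian group $G$ of composite order admits a nontrivial primitive $S$-ring, then $\exp(G)^2$ divides $|G|$.
\end{corl}

Our last result shows that the Leung--Man theorem itself almost never extends beyond cyclic groups. In particular, it solves Ryabov's problem for all groups of order coprime to~$6$.

\begin{theo}\label{main4}
A finite group with cyclic Sylow $2$- and $3$-subgroups has the Leung--Man property if and only if it is cyclic, or abelian of twice odd order.
\end{theo}

We do not settle Ryabov's problem for groups with a noncyclic Sylow $2$- or $3$-subgroup, and we prove no analogue of Theorem~\ref{main3} for orders with several prime divisors.

The paper is organized as follows. Section~2 collects standard facts. Section~3 contains the main tool, a $p$-adic estimate that is applied once to an $S$-ring and once to its dual. The idea of getting structural information from divisibility of character sums is due to Turyn~\cite{Tu}. Theorem~\ref{main1} and Corollary~\ref{prim} are proved in Section~4, and Theorems~\ref{main2}, \ref{main3}, and~\ref{main4} in Sections~5, 6, and~7, respectively.

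\section{Preliminaries}

We use the terminology of~\cite[Sections~2--4]{Ry5}, where the facts below can be found. For $X\subseteq G$, put $X^\#=X\setminus\{e\}$, $\underline{X}=\sum_{x\in X}x$, and $\rad(X)=\{g\in G:~gX=Xg=X\}$. A union of basic sets of $\cA$ is an \emph{$\cA$-set}. An $\cA$-set that is a subgroup is an \emph{$\cA$-subgroup}, and $\cA$ is \emph{primitive} if $\{e\}$ and $G$ are the only such subgroups. For $\cA$-subgroups $L\trianglelefteq U$, the $S$-ring induced on $U/L$ is denoted by $\cA_{U/L}$.

An $S$-ring is \emph{cyclotomic} if its basic sets are the orbits of a subgroup of $\aut(G)$. It is the \emph{tensor product} $\cA_{G_1}\otimes\cA_{G_2}$ if $G=G_1\times G_2$ and its basic sets are the products of those of the factors. This product is nontrivial if both $G_i$ are nontrivial. Given $\cA$-subgroups $L\leq U$ with $L\trianglelefteq G$, the ring $\cA$ is the \emph{$U/L$-wreath product} (a \emph{generalized wreath product}) of $\cA_U$ and $\cA_{G/L}$ if $L\leq\rad(X)$ for all basic sets $X$ outside $U$. This product is nontrivial if $L\neq\{e\}$ and $U\neq G$.

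\begin{lemm}\label{basic}
Let $\cA$ be an $S$-ring over an abelian group $G$ and $X$ a basic set.
\begin{enumerate}
\tm{1} Products of $\cA$-sets are $\cA$-sets. If $T$ is an $\cA$-set, then $\langle T\rangle$ and $\rad(T)$ are $\cA$-subgroups.
\tm{2} If $H$ is an $\cA$-subgroup, then $|X\cap xH|$ is the same for all $x\in X$.
\tm{3} The power automorphisms $x\mapsto x^t$, $\gcd(t,|G|)=1$, permute the basic sets.
\tm{4} If $G$ is a direct product of two $\cA$-subgroups, then the projections of $X$ to them are basic sets.
\end{enumerate}
\end{lemm}

By Statement~(3), a power automorphism fixing an element of $X$ fixes $X$. If a subgroup of $\aut(G)$ permutes the basic sets, then the elements of $\cA$ that it fixes form an $S$-ring.

We identify $\CC G$ with the space of functions on $G$ and write $\CC\cA$ for the span of~$\cA$. For abelian $G$ with character group $\widehat G$, the Fourier transform is $\widehat f(\chi)=\sum_x f(x)\chi(x)$. The annihilator of $H\leq G$ is denoted by $H^\bot$. A function is supported on $H$ if and only if its transform is constant on $H^\bot$-cosets, and vice versa.

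\begin{lemm}\label{dual}
There is an $S$-ring $\widehat\cA$ over $\widehat G$ such that the Fourier transform maps $\CC\cA$ onto $\CC\widehat\cA$. The $\widehat\cA$-subgroups are exactly the groups $H^\bot$, where $H$ is an $\cA$-subgroup.
\end{lemm}

Note that $k(S)$ divides $k(G)$ for every section $S$ of $G$. Indeed, a cyclic subgroup of index $k(G)$ induces in $S$ a cyclic subgroup whose index divides $k(G)$.

\section{Congruences for character sums}

Let $G$ be an abelian group, $p$ a prime divisor of $|G|$, and $P$ the Sylow $p$-subgroup. Define $n$ and $d$ by
$$\exp(P)=p^n,\qquad |P|=p^{2n-d}.$$
Thus, $p^{n-d}$ is the $p$-part of $k(G)$. We call $p$ \emph{dominant} for $G$ if $d\geq1$, and we assume this throughout the section. Then $P$ is a direct product of $C_{p^n}$ and a group of order less than $p^n$. So
$$L=\{x^{p^{n-1}}:~x\in P\}\quad\text{and}\quad U=\{x\in G:~p^n\nmid|x|\}$$
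are subgroups of order $p$ and of index $p$, respectively. The corresponding subgroups of $\widehat G$ are $U^\bot$ and $L^\bot$.

The group $\Gamma=(\ZZ/p^n\ZZ)^\times$ acts on $G$ and on $\widehat G$ by raising the $p$-component to the power $t\in\Gamma$ and fixing the other components. In this section, $x^t$ and $\chi^t$ refer to this action. It is free on $G\setminus U$ and permutes the basic sets of every $S$-ring. Put
$$\Gamma_j=\{t\in\Gamma:~t\equiv1 \pmod{p^j}\},\qquad \Gamma_0=\Gamma.$$

Let $\lambda$ be a character of $\Gamma$ and $c$ the least $j\geq0$ such that $\lambda$ is trivial on $\Gamma_j$. A function $f$ has \emph{type}~$\lambda$ if $f(x^t)=\lambda(t)f(x)$ for all $x$ and $t$. In this case $\widehat f$ has type $\bar\lambda$.

Fix a $p$-adic valuation $v$ of the algebraic numbers with $v(p)=1$, and put $\theta=1/(p-1)$. For a root of unity $\zeta\neq1$, we have $v(1-\zeta)\leq\theta$. Equality holds if $\zeta$ has order $p$, and $v(1-\zeta)=0$ if the order of $\zeta$ is coprime to~$p$. If $c\geq1$, let $\tau(\lambda)$ be the Gauss sum of $\lambda$ viewed as a primitive character modulo $p^c$. Then $\tau(\lambda)\tau(\bar\lambda)=\pm p^c$. Put
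$$w(\lambda)=\begin{cases}
n, & c=0,\\
n-1+v(\tau(\lambda)), & c=1,\\
n-c+v(\tau(\lambda))+\theta, & c\geq2.
\end{cases}$$

\begin{lemm}\label{gauss}
Let $f$ be a function of type $\lambda$ whose values are algebraic and have valuation at least~$a$. Then
$$v\bigl(\widehat f(\chi)-\widehat f(\chi\alpha)\bigr)\geq a+w(\lambda)$$
for all $\chi\in\widehat G$ and $\alpha\in U^\bot$.
\end{lemm}

\begin{proof}
The elements of $U$ contribute nothing to the difference. For a $p^n$th root of unity $\zeta$, put $R(\zeta)=\sum_{t\in\Gamma}\lambda(t)\zeta^t$. The $\Gamma$-orbit of $x\notin U$ contributes, up to a root of unity,
$$f(x)\bigl(R(\zeta)-R(\zeta\omega)\bigr),$$
where $\zeta$ is the value of $\chi$ on the $p$-component of $x$ and $\omega=\alpha(x)$ satisfies $\omega^p=1$. So it suffices to check that $v(R(\zeta)-R(\zeta\omega))\geq w(\lambda)$.

If $c=0$, then $R(\zeta)$ equals $p^n-p^{n-1}$, $-p^{n-1}$, or $0$ according as the order of $\zeta$ is $1$, $p$, or greater than $p$. Hence the difference is $0$ or $\pm p^n$.

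If $c\geq1$, then $R(\zeta)=0$ unless $\zeta$ has order $p^c$, in which case $R(\zeta)$ is $p^{n-c}\tau(\lambda)$ times a root of unity. This settles the case $c=1$. Let $c\geq2$. Then $\zeta$ has order $p^c$ if and only if $\zeta\omega$ does. If so, $\zeta\omega=\zeta^s$ with $s\in\Gamma_{c-1}$, and $R(\zeta\omega)=\bar\lambda(s)R(\zeta)$. Since $\lambda(s)^p=1$, we have $v(1-\bar\lambda(s))\geq\theta$ as required.
\end{proof}

\begin{prop}\label{key}
Let $\cA$ be an $S$-ring over $G$, $V$ the largest $\cA$-subgroup contained in~$U$, and $X$ a basic set fixed by $\Gamma_{d-1}$. If $l\in L$ and $x,xl\notin V$, then $x\in X$ if and only if $xl\in X$.
\end{prop}

\begin{proof}
Let $\Gamma_X$ be the stabilizer of $X$ in $\Gamma$. The element $\underline X$ is a linear combination of the functions
$$f=\sum_{t\in\Gamma/\Gamma_X}\lambda(t)\underline{X^t}\in\CC\cA,$$
where $\lambda$ runs over the characters of $\Gamma$ that are trivial on $\Gamma_X$. So it suffices to prove that $f(x)=f(xl)$ for such a function. Observe that $f$ has type $\lambda$, its nonzero values are roots of unity, and $c\leq d-1$.

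Call $\chi,\chi'\in\widehat G$ equivalent if $v(\widehat f(\chi)-\widehat f(\chi'))\geq w(\lambda)$. The equivalence classes are $\widehat\cA$-sets by Lemma~\ref{dual}, and their radicals contain $U^\bot$ by Lemma~\ref{gauss}. These radicals are $\widehat\cA$-subgroups, whereas the least $\widehat\cA$-subgroup containing $U^\bot$ is $V^\bot$. Therefore
\begin{equation}\label{coset}
\text{any two characters from the same $V^\bot$-coset are equivalent.}
\end{equation}

Put $\varepsilon=0$ if $c\leq1$ and $\varepsilon=\theta$ if $c\geq2$. If $c\leq 1$, then the order of $\lambda$ is coprime to~$p$. So in all cases $v(1-\bar\lambda(t))\leq\varepsilon$ whenever $\lambda(t)\neq1$.

Let us define a function $h$ on $\widehat G$ of type $\bar\lambda$ that is constant on $V^\bot$-cosets. Consider an orbit of $\Gamma$ on these cosets, with representative $\chi V^\bot$ and stabilizer $\Sigma$. If $\lambda$ is trivial on $\Sigma$, put $h=\bar\lambda(t)\widehat f(\chi)$ on $\chi^tV^\bot$. Then $v(\widehat f-h)\geq w(\lambda)$ on the cosets of this orbit by~\eqref{coset}. Otherwise, put $h=0$ on these cosets and choose $t\in\Sigma$ with $\lambda(t)\neq1$. For every $\chi'$ in these cosets, \eqref{coset} gives
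$$v\bigl((1-\bar\lambda(t))\widehat f(\chi')\bigr)=v\bigl(\widehat f(\chi')-\widehat f((\chi')^t)\bigr)\geq w(\lambda).$$
Thus, $g=\widehat f-h$ has type $\bar\lambda$, and all its values have valuation at least $w(\lambda)-\varepsilon$.

The inverse transform of $h$ is supported on $V$. Hence $|G|f(y)=\sum_\chi g(\chi)\chi(y^{-1})$ for every $y\notin V$. Lemma~\ref{gauss}, applied to the group $\widehat G$ and the function $g$, now yields
$$v\bigl(f(x)-f(xl)\bigr)\geq w(\lambda)+w(\bar\lambda)-\varepsilon-(2n-d)=
\begin{cases}
d, & c=0,\\
d-1, & c=1,\\
d-c+\theta, & c\geq2.
\end{cases}$$
If $c=0$, then $f$ takes only the values $0$ and $1$, and so $f(x)=f(xl)$. If $c=1$, then $p$ is odd and $d\geq2$. Therefore the right-hand side exceeds $\theta$ whenever $c\geq1$. Each of $f(x)$ and $f(xl)$ is zero or a root of unity, so a nonzero difference would have valuation at most $\theta$. Thus, $f(x)=f(xl)$.
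\end{proof}

\section{Proof of Theorem~\ref{main1}}

\begin{prop}\label{reducible}
Let $p$ be dominant for $G$. If $\Gamma_{d-1}$ fixes every basic set of an $S$-ring $\cA$ over~$G$, then $\cA$ is reducible.
\end{prop}

\begin{proof}
Let $V$ be the largest $\cA$-subgroup contained in $U$ and $D$ the least $\cA$-subgroup containing~$L$.

\smallskip
\noindent\textbf{Case 1: $VD\neq G$.} If $X$ is a basic set outside $VD$, then $L\leq\rad(X)$ by Proposition~\ref{key}, and hence $D\leq\rad(X)$. So $\cA$ is the nontrivial $VD/D$-wreath product.

\smallskip
\noindent\textbf{Case 2: $VD=G$.} Then $D\nleq U$ and $L\nleq V$. By Proposition~\ref{key}, the set $L^\#$ lies in one basic set $X_0$, and the $\cA$-set $X_0V\cup V$ is a union of $L$-cosets. Its radical contains $V$ and $D$, so this set is $G$. It follows that $\cA_{G/V}$ is trivial. In particular,
\begin{equation}\label{top}
\text{every basic set outside $V$ contains an element outside $U$.}
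\end{equation}

Let $X$ be a basic set outside $V$ and $f=\underline X$. The transforms of the elements of $\cA$ are $\Gamma_{d-1}$-invariant, so Proposition~\ref{key} applies to $\widehat\cA$. The largest $\widehat\cA$-subgroup contained in $L^\bot$ is $D^\bot$. Therefore $\widehat f(\chi)=\widehat f(\chi\alpha)$ whenever $\alpha\in U^\bot$ and $\chi,\chi\alpha\notin D^\bot$. Since $D\nleq U$, a $U^\bot$-coset meets $D^\bot$ in at most one point. So $\widehat f$ can be made constant on $U^\bot$-cosets by changing its values on $D^\bot$ only. This means that $f$ is the sum of a function supported on $U$ and a function constant on $D$-cosets. Consequently, each set $yD\setminus U$ is contained in $X$ or disjoint from $X$.

By~\eqref{top}, $X$ contains one of these sets. Lemma~\ref{basic}(2) then implies that
$$|X\cap yD|\geq(1-1/p)|D|\quad\text{for every }y\in X.$$
On the other hand, $yD\cap U$ has $|D|/p$ elements and meets $V$, so fewer than $|D|/p$ of them lie in $X$. Hence $yD\setminus U\subseteq X$ for every $y\in X$. Thus, the $\cA$-set $XD\setminus V$ contains $X$ and agrees with $X$ outside~$U$. In view of~\eqref{top},
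$$X=XD\setminus V.$$

Put $N=D\cap V$. If $N\neq\{e\}$, then this equality shows that $\cA$ is the nontrivial $V/N$-wreath product. If $N=\{e\}$, then $G=V\times D$ and every basic set outside $V$ has the form $X_V\times D^\#$, where $X_V$ is its projection to $V$. By Lemma~\ref{basic}(4), $\cA=\cA_V\otimes\cT_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Suppose that $|G|$ does not divide $mk^2$. Then $\exp(G)^2$ does not divide $m|G|$. So there is a prime $p$ for which $d$ exceeds the exponent of $p$ in $m$. This prime is dominant, and the elements of $\Gamma_{d-1}$ act as power maps with exponents congruent to~$1$ modulo~$m$. Proposition~\ref{reducible} gives the first statement.

The second one follows by induction on $|G|$. Indeed, for every $\cA$-section $S$, the number $k(S)$ divides $k$, and $\cA_S$ is $m$-rational by the Chinese remainder theorem.
\end{proof}

\begin{rem}\label{sharp}
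Let $k\geq3$, $A_1\cong A_2\cong C_k$, and let $m$ be odd and coprime to $k$. The sets $\{e\}$, $A_1^\#\cup A_2^\#$, and $A_1^\#\times A_2^\#$ define a primitive $S$-ring over $A_1\times A_2$. Its tensor product with $\ZZ C_m$ is an $m$-rational $S$-ring over a group $G$ with $k(G)=k$ and $|G|=mk^2$. It has a basic set with trivial radical that generates $G$, and it is nontrivial on every nonidentity subgroup that is a union of basic sets. So it is not reducible.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{prim}]
Assume that $\exp(G)^2$ does not divide $|G|$ and $\cA$ is a nontrivial primitive $S$-ring over~$G$. The subring $\cA_0$ fixed by all power automorphisms is primitive and $1$-rational, and hence it is trivial by Theorem~\ref{main1}. So the power automorphisms are transitive on the basic sets in $G^\#$. Each of these sets therefore contains elements of all prime orders dividing $|G|$. If there are two such primes, then the power automorphisms of every Sylow subgroup fix all basic sets, and $\cA=\cA_0$, a contradiction.

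Thus, $G$ is a $p$-group, $p$ is dominant, $n\geq2$, and $\Gamma_1$ fixes all basic sets. Take a basic set $X\subseteq G^\#$ and a character $\lambda\neq1$ trivial on $\Gamma_X$, and define $f$ as in the proof of Proposition~\ref{key}. Then $|f|=1$ on $G^\#$, while $f(e)=0$ and $\widehat f(1)=0$. The function $|\widehat f|^2$ is $\Gamma$-invariant and lies in $\CC\widehat\cA$. So it is the transform of an element of $\CC\cA_0$ and is constant on $\widehat G^\#$. By Parseval's identity, the constant is $|G|$.

For $x\notin U$, the $\Gamma_{n-1}$-orbit of $x$ is $xL$. Hence $f$ is constant on $L$-cosets outside $U$. So outside $L^\bot$, the function $\widehat f$ agrees with the transform of the restriction of $f$ to $U$. Parseval's identity for this restriction gives
$$(1-1/p)|G|^2\leq|G|(|G|/p-1),$$
which is false.
\end{proof}

\section{Basic sets}

\begin{lemm}\label{moved}
Let $X$ be a basic set of an $S$-ring over an abelian group $G$ and $k=k(G)$. Suppose that for no dominant prime the group $\Gamma_{d-1}$ fixes $X$. Then:
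\begin{enumerate}
\tm{1} the index of $\langle x\rangle$ divides $k^2$ for every $x\in X$;
\tm{2} $X$ is a union of at most $k^3$ orbits of its stabilizer in the group of power automorphisms;
\tm{3} if $G$ is a $p$-group and $p$ is dominant, then $|X|\leq pk^4$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $p$ divide $|G|$ and let $p^b$ be the $p$-part of $k$, so that $|P|=p^{d+2b}$. If $p$ is not dominant, then $|P|\leq p^{2b}$. If $p$ is dominant, then $p^d$ divides the order of every $x\in X$, since otherwise $\Gamma_{d-1}$ fixes $x$ and hence $X$. This proves Statement~(1).

Let us count the possibilities for the Sylow $p$-subgroup of $\langle x\rangle$, $x\in X$. If $b=0$, then it equals $P$. If $b\geq1$, then there are at most $p^{3b}$ possibilities. This is clear for nondominant $p$. For dominant $p$, such a subgroup has at least $p^d/2$ generators, so the number of them is at most $2|P|/p^d=2p^{2b}$. Thus, there are at most $k^3$ groups $\langle x\rangle$, $x\in X$. Two elements of $X$ generating the same group differ by a power automorphism, which fixes $X$ by Lemma~\ref{basic}(3). This proves Statement~(2).

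Now let $G$ be a $p$-group with $p$ dominant. Put $j=1$ if $p$ is odd and $j=2$ if $p=2$. The group $\Gamma_j$ is cyclic of index at most $p$ in $\Gamma$, and its subgroups are the groups $\Gamma_i$, $i\geq j$. As $\Gamma_{d-1}\nleq\Gamma_X$, we have $\Gamma_X\cap\Gamma_j\leq\Gamma_d$. Therefore $|\Gamma_X|\leq p\cdot p^{n-d}=pk$, and Statement~(3) follows from Statement~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Passing to $\cA_S$, we may assume that $\langle X\rangle=G$ and $\rad(X)=\{e\}$. We use induction on $|G|$. If the hypothesis of Lemma~\ref{moved} holds, then we are done with $r=0$.

Otherwise, $X$ is fixed by $\Gamma_{d-1}$ for some dominant prime. Then $X$ is a basic set of the subring $\cA'$ of $\cA$ fixed by $\Gamma_{d-1}$, and $\cA'$ is reducible by Proposition~\ref{reducible}. It is not a nontrivial generalized wreath product, because $X$ generates $G$ and has trivial radical. So $\cA'=\cA'_V\otimes\cT_D$ and $X=X_V\times D^\#$. The groups $V$ and $D$ are $\cA$-subgroups, and hence $X_V$ is a basic set of $\cA_V$ by Lemma~\ref{basic}(4). It generates $V$ and has trivial radical. It remains to apply the induction hypothesis to $X_V$.
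\end{proof}

\section{Proof of Theorem~\ref{main3}}

Let $\cA$ be an $S$-ring over $G$ that is not reducible. We have $G=C\times B$, where $C\cong C_{p^n}$ and $|B|=k\geq p$. If $d\leq b$, then $|G|=p^{d+2b}\leq k^3$ and there is nothing to prove. So let $d>b$. Observe that
\begin{equation}\label{contains}
L\leq\langle x\rangle\quad\text{for every $x\in G$ of order greater than $k$.}
\end{equation}

Denote by $s(x)$ the size of the basic set containing $x$. Lemma~\ref{basic}(1) implies that $s(xy)\leq s(x)s(y)$. By Lemma~\ref{basic}(3), $s$ is constant on the generators of $\langle x\rangle$. Every other element of $\langle x\rangle$ is a product of two generators. Therefore
\begin{equation}\label{square}
s(y)\leq s(x)^2\quad\text{for every }y\in\langle x\rangle.
\end{equation}

\begin{lemm}\label{expD}
The least $\cA$-subgroup $D$ containing $L$ has exponent at most $k^{11}$.
\end{lemm}

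\begin{proof}
By Proposition~\ref{reducible}, some basic set $X$ is not fixed by $\Gamma_{d-1}$. Its elements have order at least $p^d>k$, and $|X|\leq k^5$ by Lemma~\ref{moved}(3). In view of~\eqref{contains} and~\eqref{square}, the basic set $X_0$ containing a generator of $L$ has at most $k^{10}$ elements. The group $\Gamma_1$ fixes this generator and hence $X_0$. The $\Gamma_1$-orbit of an element of order $p^j$ has size $p^{j-1}$. So the elements of $X_0$ have order at most $pk^{10}\leq k^{11}$. Since $D=\langle X_0\rangle$, we are done.
\end{proof}

\begin{lemm}\label{small}
If $Y$ is a basic set with $L\nleq\rad(Y)$, then $|Y|\leq k^{12}$.
\end{lemm}

\begin{proof}
Put $G'=\langle Y\rangle$. As $k(G')$ divides $k$, we may assume that $\exp(G')>k^{11}$. Then $p$ is dominant for $G'$. Let $d'$, $L'$, $U'$, and $V'$ be defined for $\cA_{G'}$ as in Section~3. By~\eqref{contains}, $L'=L$, and hence $D\leq G'$. Lemma~\ref{expD} gives $D\leq U'$, so $L\leq V'$. The set $Y$ generates $G'$ and is therefore disjoint from $V'$. If $\Gamma_{d'-1}$ fixed $Y$, then Proposition~\ref{key} would give $L\leq\rad(Y)$. Thus, Lemma~\ref{moved}(3) applies and $|Y|\leq k^5$.
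\end{proof}

Let $W$ be generated by all basic sets $Y$ with $L\nleq\rad(Y)$. The basic set containing a generator of $L$ is one of them, so $D\leq W$. The radical of every basic set outside $W$ contains $L$ and hence $D$. Thus, $\cA$ is the $W/D$-wreath product. Since $\cA$ is not reducible, $W=G$.

The group $G$ has rank at most $b+1$. By the Burnside basis theorem and Lemma~\ref{small}, it is generated by at most $b+1$ elements $x$ with $s(x)\leq k^{12}$. Every $g\in G$ is a product of powers of these elements. So~\eqref{square} yields $s(g)\leq k^{24(b+1)}\leq k^{48b}$. \qed

\section{Groups with the Leung--Man property}

In this section, abelian groups are written additively. The first construction in the next lemma is of the type used by Wielandt~\cite[Theorem~25.7]{Wi}. The second one was suggested by the partial difference sets of Leung and Ma~\cite{LMa} and the skew Hadamard difference sets of Muzychuk~\cite{Mu3}.

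\begin{lemm}\label{example}
Let $p\geq5$ be a prime, $1\leq a\leq b$, and $A=\ZZ/p^a\ZZ\times\ZZ/p^b\ZZ$. There are an $S$-ring $\cB$ over $A$ and an involution $\varphi\in\aut(A)$ permuting its basic sets such that:
\begin{enumerate}
\tm{1} $\cB$ is neither cyclotomic nor a nontrivial tensor product;
\tm{2} for every $N\leq A$ of order $p$, the basic sets $X$ with $X^\varphi\neq X$ and $N\nleq\rad(X)$ generate~$A$;
\tm{3} $\{0\}$ is the only one-element basic set fixed by $\varphi$.
\end{enumerate}
\end{lemm}

\begin{proof}
\textbf{Case 1: $b=1$.} Take as basic sets $\{0\}$, the two coordinate axes and the diagonal (each without~$0$), and the rest of $A$. They define an $S$-ring. Let $\varphi$ interchange the coordinates. Statements~(2) and~(3) are clear. An automorphism preserving three lines is scalar, while the last basic set meets $p-2>1$ lines. So $\cB$ is not cyclotomic. It is not a nontrivial tensor product, because no basic set has size $(p-1)^2$.

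\smallskip
\noindent\textbf{Case 2: $b\geq2$.} Put $\nu(y,x)=(p^{a-1}x,p^{b-1}y)$ and $\gamma=1+\nu$. Then
\begin{equation}\label{power}
\gamma^t(y,x)=\Bigl(y+tp^{a-1}x,\ x+p^{b-1}\bigl(ty+\delta\tbinom t2x\bigr)\Bigr),
\end{equation}
where $\delta=1$ if $a=1$ and $\delta=0$ otherwise. So $\gamma$ is an automorphism of order $p$. Let
$$U=\{(y,x):~p\mid x\},\quad L=\langle(0,p^{b-1})\rangle,\quad E=\{z\in A:~pz=0\},\quad Q=U\setminus pA.$$
The orbits of $\gamma$ in $pA$ are points, those in $Q$ are $L$-cosets, and those outside $U$ have size~$p$. Let $\cB$ be spanned by the $\gamma$-orbits outside $Q$ and the nonempty intersections of $Q$ with the $E$-cosets. Put $\varphi=-1$. It permutes these sets, and Statement~(3) is obvious.

Let us check that $\cB$ is an $S$-ring. Identify $A$ with $\widehat A$ by the pairing
$$\bigl((y,x),(y',x')\bigr)\mapsto\exp\bigl(2\pi i(yy'/p^a+xx'/p^b)\bigr).$$
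Then $\gamma$ is self-adjoint, $U^\bot=L$, and $(pA)^\bot=E$. Let $M$ be the space of functions that are supported on $U$, are constant on $L$-cosets, vanish on $pA$, and have zero sum on every $E$-coset. The Fourier transform interchanges the first two conditions and the last two. So it preserves $M$, as well as the space of $\gamma$-invariant functions. The orthogonal complement of $M$ in the latter space is $\CC\cB$. Thus, $\CC\cB$ is preserved by the Fourier transform. Being closed under pointwise products, it is closed under convolution.

To prove Statement~(2), let $X$ be the orbit of $z=(y,x)\notin U$. The residue of $x$ modulo $p$ is constant on $X$, so $X\neq-X$. If $N\leq\rad(X)$, then $X$ is an $N$-coset and $\nu z,\nu^2z\in N$. For $a=1$ this is impossible, since these two elements are independent. For $a\geq2$ it determines $y/x$ modulo $p$. The elements outside $U$ with the other values of $y/x$ generate $A$.

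Suppose that $\cB$ is a nontrivial tensor product. Then its factors lie over cyclic groups, with generators $z_1$ and $z_2$ that are independent modulo $pA$. Every basic set outside $pA$ has at least $p$ elements. So the basic sets of $z_1+z_2$ and $z_1+2z_2$ have at least $p^2$ elements. One of these two elements lies outside $U$, a contradiction.

Finally, let $K$ be the group of all automorphisms of $A$ that fix every basic set. Each element of $K$ has the form $\gamma^t\kappa$, where $\kappa\in K$ fixes $(0,1)$. We have $\kappa(1,0)=(1,0)+z$ with $z\in E$, and $(s,1)+sz$ lies in the $\gamma$-orbit of $(s,1)$ for every integer $s$.

If $a\geq2$, then $sz\in\langle(p^{a-1},sp^{b-1})\rangle$ for $s=1,2$, and hence $z=0$. So $|K|=p$, whereas the basic set of $(1,0)$ has $p^2$ elements. If $a=1$, write $z=(u,p^{b-1}r)$. By~\eqref{power},
$$sr\equiv s^2u+\tbinom{su}{2}\pmod p\quad\text{for all }s.$$
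The coefficient of $s^2$ gives $u\in\{0,-2\}$. So the first coordinate takes only the values $\pm1$ on the $K$-orbit of $(1,0)$. On the basic set of $(1,0)$, it takes $p-1>2$ values. In both cases, $\cB$ is not cyclotomic.
\end{proof}

\begin{prop}\label{fail}
Let $A$ be as in Lemma~\ref{example} and $B$ an abelian group whose Sylow $2$-subgroup is trivial or cyclic of order at least~$4$. Then $G=A\times B$ does not have the Leung--Man property.
\end{prop}

\begin{proof}
If $B=0$, then $\cB$ is a required counterexample, because Lemma~\ref{example}(2) excludes a nontrivial generalized wreath product. Let $B\neq0$. Then $B$ is generated by the set $B_0$ of its elements of order greater than~$2$. Let $\cA$ be the subring of $\cB\otimes\ZZ B$ fixed by $(\varphi,-1)$. It is a nontrivial $S$-ring with the basic sets
$$Z(X,g)=(X\times\{g\})\cup(X^\varphi\times\{-g\}),$$
where $X$ is a basic set of $\cB$ and $g\in B$.

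If $\cA$ were cyclotomic for a group $K$, then the orbits on $A$ of the stabilizer in $K$ of an element $g\in B_0$ would be the basic sets of $\cB$. This contradicts Lemma~\ref{example}(1).

Suppose that $\cA$ is a $V/N_0$-wreath product with $N_0\neq0$, and let $N\leq N_0$ have prime order. Let $X^\varphi\neq X$, $g\in B_0$, and $N\leq\rad(Z(X,g))$. If $N\nleq A$, then a generator of $N$ interchanges the two parts of $Z(X,g)$. It then has order~$2$ and lies in $B$, which gives $X^\varphi=X$, a contradiction. So $N\leq A$ and $N\leq\rad(X)$. By Lemma~\ref{example}(2), $V$ therefore contains $T\times B_0$ for some generating set $T$ of $A$. As $(x,g)+(x,-g)=(2x,0)$ and $|A|$ is odd, $V=G$. So the product is trivial.

Now suppose that $\cA=\cA_{G_1}\otimes\cA_{G_2}$ with $G_1,G_2\neq0$. Every basic set projects onto a subset $\{\pm g\}$ of $B$. If the projections of $G_1$ and $G_2$ to $B$ contain elements $g_1,g_2\in B_0$, respectively, then the set $\{\pm g_1\pm g_2\}$ has only two elements. This forces $2g_1=2g_2=-2g_2$. Then both $G_i$ have even order, which is impossible because the Sylow $2$-subgroup is cyclic. So we may assume that the projection of $G_1$ contains no element of $B_0$. Then $G_1$ does not contain a nontrivial Sylow $2$-subgroup of $G$. Hence $|G_1|$ is odd and $G_1\leq A$.

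For $g\in B_0$, write $\{(0,\pm g)\}=Z_1+Z_2$ with basic sets $Z_i\subseteq G_i$. Since $Z_2$ projects onto $\{\pm g\}$, we have $|Z_1|=1$, and so $Z_1=\{0\}$ by Lemma~\ref{example}(3). Thus, $B\leq G_2$ and $A=G_1\times A_2$, where $A_2=A\cap G_2$. Intersecting the decomposition of $Z(X,g)$ with $A\times\{g\}$, we see that every basic set $X$ of $\cB$ is the sum of a $\varphi$-invariant set in $G_1$ and a basic set of $\cB$ in $A_2$. The first summand does not depend on the second one in the sense that all combinations occur, and taking the second one to be $\{0\}$ shows that the first one is a basic set of $\cB$. Therefore $\cB=\cB_{G_1}\otimes\cB_{A_2}$, and $\varphi$ fixes the basic sets of the first factor. Lemma~\ref{example}(1) gives $A_2=0$. Then $\varphi$ fixes all basic sets, contrary to Lemma~\ref{example}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
Cyclic groups have the Leung--Man property by~\cite{LM1,LM2}. If $G$ is abelian of twice odd order, then the prime $2$ is dominant and $\Gamma$ is trivial. So every $S$-ring over $G$ is reducible by Proposition~\ref{reducible}, and $G$ has the property. (This case can also be obtained by the argument of~\cite[Section~8]{Ry6}.)

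Conversely, let $G$ have the property. Assume that $G$ is nonabelian. As $G$ does not contain the quaternion group, it has a nonnormal subgroup $H$ by Dedekind's theorem. The sets $\{e\}$, $H^\#$, and $G\setminus H$ define a nontrivial $S$-ring $\cA$, and $H$ is its only proper nontrivial $\cA$-subgroup. So $\cA$ is neither a nontrivial tensor product nor a nontrivial generalized wreath product. Hence $\cA$ is cyclotomic. Some element of $H^\#$ is conjugate to an element outside $H$, so $\aut(G)$ is transitive on $G^\#$. Then $G$ is a $p$-group equal to its center, a contradiction.

Thus, $G$ is abelian. Suppose that it is neither cyclic nor of twice odd order. Then it has a noncyclic Sylow $p$-subgroup with $p\geq5$. So $G=A\times B$ with $A$ and $B$ as in Proposition~\ref{fail}, a contradiction.
\end{proof}

\end{document}
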